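\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Sbar}{\overline{\Sigma}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\title{A short proof of the Petri and smoothness theorems for general $k$-gonal curves}
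\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a general $k$-gonal curve in any characteristic and let $M$ be its pencil of degree $k$.
Coppens determined the line bundles on $C$ whose Petri map is injective, and he proved smoothness theorems for the splitting degeneracy schemes and for the schemes $W^r_d(C)$.
We give short proofs of these theorems.
Every Petri map is a direct sum of multiplication maps of binary forms, followed by a map that is injective by a theorem of H. Larson.
A short proof of that injectivity is included.

The same argument shows that the kernel of the Petri map of any line bundle $L$ has dimension $h^0(L-M)\cdot h^0(K-L-M)$, and it determines all singular points of $W^r_d(C)$ outside $W^{r+1}_d(C)$.
\end{abstract}

\begin{subject}
14H51
\end{subject}

\begin{keywords}
Petri map, gonality, Hurwitz-Brill-Noether theory, splitting type, Brill-Noether schemes
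\end{keywords}

\section{Introduction}\label{section1}

Fix an algebraically closed field $F$, with no restriction on its characteristic.
On a smooth connected projective curve $C$ of genus $g$ over $F$, with canonical bundle $K$, each line bundle $L$ has a Petri map
\[
\mu_L : H^0(C,L)\otimes H^0(C,K-L)\rightarrow H^0(C,K)
\]
given by multiplication of sections.
If $\deg(L)=d$ and $h^0(L)=r+1$, this map computes the tangent space to the Brill-Noether scheme $W^r_d(C)$ at $L$.
Writing $\rho^r_d(g)=g-(r+1)(g-d+r)$, one has
\begin{equation}\label{eqrho}
\rho^r_d(g)\leq \dim_L W^r_d(C)\leq \dim T_L(W^r_d(C))=\rho^r_d(g)+\dim\ker\mu_L .
\end{equation}
On a general curve all Petri maps are injective, by the Gieseker-Petri theorem \cite{Gie}.

Suppose instead that $C$ comes with a morphism $f:C\rightarrow\PP$ of degree $k$.
Let $M=f^*\OO_{\PP}(1)$ and let $s,t\in H^0(C,M)$ define $f$.
Any $v\in H^0(C,L-M)$ and $w\in H^0(C,K-L-M)$ then give an element $sv\otimes tw-tv\otimes sw$ of $\ker\mu_L$.
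In \cite{Cop} Coppens proves that on a general $k$-gonal curve nothing else prevents $\mu_L$ from being injective.
We obtain his theorem in the following sharper form.

\begin{theoremA}
For every line bundle $L$ on a general $k$-gonal curve,
\[
\dim\ker\mu_L=h^0(L-M)\cdot h^0(K-L-M).
\]
In particular $\mu_L$ is injective exactly when $h^0(L-M)=0$ or $h^0(K-L-M)=0$.
\end{theoremA}

The other two theorems of \cite{Cop} involve the stratification of $\Pic^d(C)$ by the splitting type $\vec e$ of $f_*L$, introduced in \cite{Lar} and \cite{CPJ}, and the associated degeneracy schemes $\Sbar_{\vec e}$ (Definition \ref{defSigma}).
For $r>d-g$ the set $W^r_d(C)\setminus W^{r+1}_d(C)$ is the disjoint union of the sets
\[
U^r_{d,l}=\{L\in\Pic^d(C): h^0(L)=r+1,\ h^0(L-M)=l\}.
\]
Each $U^r_{d,l}$ is open in $\Sbar_{\vec w(l)}$ for a splitting type $\vec w(l)$ that is balanced plus balanced (Definition \ref{defw}).
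It is shown in \cite{Lar} that on a general $k$-gonal curve the components of $W^r_d(C)$ are the components of some of these $\Sbar_{\vec w(l)}$.
The next two theorems are proved in \cite{Cop} for the subsets $V^r_{d,l}\subset U^r_{d,l}$ defined in \cite{FFR}.
Our proofs apply to the larger sets without extra work.

\begin{theoremB}
On a general $k$-gonal curve, assume that $\Sbar_{\vec w(l)}$ is a union of irreducible components of $W^r_d(C)$.
A point of $U^r_{d,l}$ is a smooth point of the scheme $W^r_d(C)$ exactly when only one component of $W^r_d(C)$ passes through it.
\end{theoremB}

\begin{theoremC}
On a general $k$-gonal curve, every point of $U^r_{d,l}$ is a smooth point of the scheme $\Sbar_{\vec w(l)}$.
\end{theoremC}

The proofs in \cite{Cop} start from the smoothness theorem of \cite{Lar}, the integrality theorem of \cite{LLV} and results of \cite{Cop0}.
An induction on the Fitting ideals of $\Sbar_{\vec e}$, using an extended base point free pencil trick and the unmixedness theorem, then gives smoothness, and the statement on Petri maps is deduced from smoothness.

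We go in the opposite direction and need none of these steps.
The Petri maps of all the bundles $L+nM$ factor through the single map
\[
\nu_L:H^0(\PP,f_*L\otimes f_*(K-L))\rightarrow H^0(C,K),
\]
and the other factor is a direct sum of multiplication maps of binary forms.
Once $\nu_L$ is known to be injective, the kernels and images of all these Petri maps can be read off from the splitting type, and the three theorems follow by counting dimensions.

The injectivity of $\nu_L$ for general $f$ is due to H. Larson, and it is how smoothness is proved in \cite{Lar}.
We prove it here as well, so that no theorem on special divisors of general or general $k$-gonal curves is assumed.
This proof is a shortened form of hers.
The degeneration, and the observation that limits of endomorphisms of $f_*L$ do not lower orders of vanishing at the nodes, come from \cite[Section 3]{Lar}.
We only look at the first component on which the limit is non-zero, and there it has rank one.

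Some other ideas have appeared before.
For hyperelliptic curves the factorisation of $\mu_L$ through binary forms is known, see \cite[Proposition 3.2]{BD}.
In \cite{Lin} Larson's theorem is combined with a resolution of $\Sbar_{\vec e}$ by Quot schemes to recover the classical Gieseker-Petri theorem.
The tangent space to $\Sbar_{\vec e}$ at a point of type $\vec e$ is computed in \cite[Lemma 4.1]{Lar2}.
The use of the maps $\mu_{L+nM}$ to study tangent spaces to $\Sbar_{\vec e}$ occurs in \cite[Section 5]{Cop}.

Section \ref{section2} contains definitions and the standard facts that we quote.
In Section \ref{section3} we prove that $\nu_L$ is injective (Proposition \ref{propnu}) and deduce Theorem A (Theorem \ref{TheoA}).
In Section \ref{section4} we compute all tangent spaces to $\Sbar_{\vec e}$.
This gives Theorem C (Theorem \ref{TheoC}), together with the more general form of it found in \cite[Corollary 2]{Cop}.
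In Section \ref{section5} we find the singular points of $W^r_d(C)\setminus W^{r+1}_d(C)$ (Proposition \ref{propW}) and prove Theorem B (Theorem \ref{TheoB}).

\subsection{Conventions and notations}

We fix $g\geq 2$ and $k\geq 2$.
A statement holds for a general $k$-gonal curve if it holds for all $(C,f)$ in a non-empty open subset of the Hurwitz space of coverings of $\PP$ of degree $k$ and genus $g$.
Irreducibility of the Hurwitz space (see \cite{Ful} and, for small characteristic, \cite{CHT}) only serves to make such a subset dense and plays no part in the proofs.
The bound $k<[\frac{g+3}{2}]$ imposed in \cite{Cop} is not needed.

We write $\OO(a)$ for $\OO_{\PP}(a)$ and $\omega\cong\OO(-2)$ for the canonical bundle of $\PP$.
We write $S_a=H^0(\PP,\OO(a))$ for the space of binary forms of degree $a$, which is zero if $a<0$.

\section{Preliminaries}\label{section2}

In this section $f:C\rightarrow\PP$ is any covering of degree $k$ and genus $g$.
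For $L\in\Pic^d(C)$ the bundle $f_*L$ is isomorphic to $\OO(\vec e)=\OO(e_1)\oplus\cdots\oplus\OO(e_k)$ for a unique sequence $e_1\leq\cdots\leq e_k$ with sum $d-g+1-k$.
This sequence $\vec e$ is the splitting type of $L$, and $h^0(L+nM)=h^0(\OO(\vec e)(n))$ for all $n$.

\begin{notation}
For splitting types of the same rank and degree, $\vec e\,'\leq\vec e$ means that $h^0(\OO(\vec e\,')(n))\geq h^0(\OO(\vec e)(n))$ for all $n\in\mathbb{Z}$.
We put
\[
u(\vec e)=h^1(\OO(\vec e)^\vee\otimes\OO(\vec e))=\sum_{e_i\geq e_j+2}(e_i-e_j-1).
\]
A bundle on $\PP$ is balanced if the degrees of its summands differ by at most $1$.
Each twist of a balanced bundle has $h^0=\max\{0,\chi\}$, so its type is the largest one of its rank and degree.
\end{notation}

We give $W^r_d(C)$ its usual determinantal scheme structure \cite[Chapter IV, \S 3]{ACGH}.
It is all of $\Pic^d(C)$ if $r<0$ or $r\leq d-g$.

\begin{definition}\label{defSigma}
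The splitting locus $\Sigma_{\vec e}\subset\Pic^d(C)$ is the set of line bundles of type $\vec e$.
With $r(n)=h^0(\OO(\vec e)(n))-1$, the degeneracy scheme is the scheme theoretic intersection
\[
\Sbar_{\vec e}=\bigcap_{n\in\mathbb{Z}}\bigl(W^{r(n)}_{d+nk}(C)-nM\bigr)\subset\Pic^d(C).
\]
Its underlying set is the union of the $\Sigma_{\vec e\,'}$ with $\vec e\,'\leq\vec e$.
\end{definition}

\begin{definition}\label{defw}
Let $r>d-g$ and $\max\{0,r+2-k\}\leq l\leq r$.
Then $\vec w(l)$ is the type of the bundle $A\oplus B$ of rank $k$ and degree $d-g+1-k$, where $A$ and $B$ are balanced and $A$ has rank $r+1-l$ and degree $l$.
\end{definition}

The summands of $A$ have non-negative degree, and those of $B$ have negative degree because $\chi(B)=d-g-r<0$.
A line bundle $L\in\Pic^d(C)$ lies in $U^r_{d,l}$ exactly when the sum of the non-negative summands of $f_*L$ has the rank and degree of $A$.
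The subset $V^r_{d,l}$ is defined by asking this sum to be isomorphic to $A$.

We quote two facts that hold for every covering.

\begin{proposition}\label{propstandard}
\begin{enumerate}
\item Let $L\in W^r_d(C)$. The tangent space $T_L(W^r_d(C))\subset H^1(C,\OO_C)$ is the annihilator of $\im\mu_L$ if $h^0(L)=r+1$, and it is the whole space otherwise.
\item Every irreducible component of $\Sbar_{\vec e}$ has dimension at least $g-u(\vec e)$. Moreover $u(\vec e\,')>u(\vec e)$ whenever $\vec e\,'<\vec e$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Chapter IV, Proposition 4.2]{ACGH}.
Part (2) holds because, in the smooth stack of vector bundles on $\PP$, the types $\leq\vec e$ form the closure of the point $\OO(\vec e)$, which has codimension $u(\vec e)$; see \cite[Lemma 2.1]{Lar} and \cite[Section 2]{Lin}.

We also quote the smoothing of an admissible covering.
For $1\leq i\leq g$ choose an elliptic curve $X_i$ with points $p_i,q_i$ such that $p_i-q_i$ has order exactly $k$ (in positive characteristic take $X_i$ ordinary).
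A function $x$ with divisor $kp_i-kq_i$ defines a map $X_i\rightarrow P_i=\PP$ of degree $k$.
For $i<g$ glue $q_i$ to $p_{i+1}$, and glue $\infty\in P_i$ to $0\in P_{i+1}$.
This gives a map of nodal chains $f_0:X_1\cup\cdots\cup X_g\rightarrow P_1\cup\cdots\cup P_g$.

\begin{proposition}\label{propfamily}
The map $f_0$ is the special fibre of a finite morphism $f:\mathcal{X}\rightarrow\mathcal{P}$ of flat projective curves over $F[[t]]$, where $\mathcal{X}$ is regular and the generic fibres of $\mathcal{X}$ and $\mathcal{P}$ are smooth of genus $g$ and $0$.
\end{proposition}

This is due to \cite{HM} in characteristic $0$ and to \cite[Section 5]{Liu} in general.
It is stated in this form, for every characteristic, in \cite[Section 2]{LLV}.

\section{The Petri maps of a general $k$-gonal curve}\label{section3}

Multiplication of sections is a surjection of vector bundles on $\PP$,
\begin{equation}\label{eqmult}
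f_*L\otimes f_*(K-L)\rightarrow f_*K,
\end{equation}
and $\nu_L$ is the induced map on global sections.

Duality for the finite map $f$ (see \cite[Chapter III, Exercises 6.10 and 7.2]{Har}) gives $f_*(K-L)=\sHom(f_*L,\omega)$ and $f_*K=\sHom(f_*\OO_C,\omega)$.
In these terms \eqref{eqmult} sends $s\otimes\lambda$ to the map $a\mapsto\lambda(as)$, and $\lambda(as)$ is the trace of $v\mapsto\lambda(v)as$.
So the source of $\nu_L$ is the space of homomorphisms $\phi:f_*L\rightarrow f_*L\otimes\omega$, and
\begin{equation}\label{eqtrace}
\nu_L(\phi)=0\quad\Longleftrightarrow\quad\tr(a\phi)=0\text{ for all rational functions $a$ on $C$.}
\end{equation}

\begin{proposition}[H. Larson]\label{propnu}
On a general $k$-gonal curve, $\nu_L$ is injective for every line bundle $L$.
\end{proposition}

The proof reduces to the following lemma on a single elliptic curve.
Let $\psi$ be an operator on the rational sections of a line bundle and let $y$ be a point.
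We say $\psi$ \emph{does not lower orders} at $y$ if $\ord_y\psi(s)\geq\ord_y s$ for all $s\neq0$, and that it \emph{raises orders} at $y$ if this inequality is always strict.

\begin{lemma}\label{lemmaelliptic}
Let $X$ be an elliptic curve, let $p-q$ have order exactly $k$, and let $x$ be a function with divisor $kp-kq$.
Let $N$ be a line bundle on $X$ and let $\psi$ be an endomorphism of the $k$-dimensional $F(x)$-vector space of its rational sections.
Assume that
\begin{enumerate}
\item $\psi$ preserves the space of sections regular outside $\{p,q\}$,
\item $\tr(a\psi)=0$ for all $a\in F(X)$,
\item $\psi$ raises orders at $p$ and does not lower orders at $q$.
\end{enumerate}
Then $\psi=0$.
\end{lemma}

\begin{proof}
The line bundles
\[
N_n=N\bigl(-(n+1)p+(n+1-\deg N)q\bigr),\qquad 0\leq n\leq k-1,
\]
have degree $0$ and are pairwise non-isomorphic.
Hence $H^0(N_n)=0$ for at least $k-1$ values of $n$.
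For each such $n$ take a non-zero $s_n\in H^0(N_n(p))$.
As a rational section of $N$ it has order exactly $n$ at $p$, and (1) and (3) give $\psi(s_n)\in H^0(N_n)=0$.

The $s_n$ are linearly independent over $F(x)$, since their orders at $p$ are distinct modulo $k$.
So $\psi$ has rank at most one, say $\psi(v)=\lambda(v)s$ with $s\neq0$ and $\lambda$ a linear form.
By (2) we have $\lambda(as)=\tr(a\psi)=0$ for all $a\in F(X)$.
Every rational section of $N$ has the form $as$, so $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propnu}]
The space $\ker\nu_L$ is $H^0$ of the kernel of \eqref{eqmult}, and that kernel forms a vector bundle when $(C,f,L)$ varies in a family.
So $\ker\nu_L\neq0$ is a closed condition.
It is unchanged when $L$ is replaced by $L+M$, so only the degrees $0\leq d<k$ matter.
Since the relative $\Pic^d$ is proper, the coverings for which all $\nu_L$ are injective form an open subset of the Hurwitz space.
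We show it is non-empty by proving that it contains the geometric generic fibre of the family in Proposition \ref{propfamily}.

Suppose that on this fibre there are a line bundle $L$ and a non-zero $\phi\in\ker\nu_L$.
Both are defined after a finite base change, and we keep the names $\mathcal{X}$, $\mathcal{P}$ and $t$ for the new families and the new uniformizer.
The surface $\mathcal{X}$ is still normal.
Its special fibre is of compact type, so its relative Jacobian is proper and $L$ extends to a line bundle $\mathcal{L}$ on $\mathcal{X}$.
Choose sections $\sigma$ and $\tau$ of $\mathcal{P}$ through $f(p_1)$ and $f(q_g)$.
On the generic fibre $\omega\cong\OO(-\sigma-\tau)$, so we can view $\phi$ as an endomorphism of $f_*L$ vanishing at $\sigma$ and $\tau$.

\underline{The limits of $\phi$.}

Let $\Lambda_i$ be the stalk of $\mathcal{L}$ at the generic point of $X_i$.
It is free of rank $k$ over the local ring of $\mathcal{P}$ at the generic point of $P_i$, which is a discrete valuation ring with uniformizer $t$.
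The quotient $\Lambda_i/t\Lambda_i$ is the space of rational sections of $\mathcal{L}|_{X_i}$.
Multiply $\phi$ by a power of $t$ so that $\phi(\Lambda_i)\subset\Lambda_i$ for all $i$ and the induced endomorphisms $\phi_i$ of $\Lambda_i/t\Lambda_i$ are not all zero.

On the normal surface $\mathcal{X}$, a rational section of $\mathcal{L}$ that is regular in codimension one is regular.
Hence $\phi$ is now an endomorphism of $f_*\mathcal{L}$, and each $\phi_i$ satisfies condition (1) of Lemma \ref{lemmaelliptic}.
It also satisfies (2): lift $a\in F(X_i)$ to the local ring of $\mathcal{X}$ along $X_i$ and reduce \eqref{eqtrace} modulo $t$.

\underline{The end points.}

Near $f(p_1)$ the sheaf $f_*\mathcal{L}$ is locally free and $\phi$ vanishes along $\sigma$.
So $\phi_1$ sends sections of order $\geq0$ at $p_1$ to sections of order $\geq k$.
A power of $x$ moves any order into $\{0,\dots,k-1\}$, hence $\phi_1$ raises orders at $p_1$.
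In the same way $\phi_g$ raises orders at $q_g$.

\underline{The nodes.}

Let $y$ be the node $X_i\cap X_j$, where $j=i\pm1$.
We claim that \emph{$\phi_i$ does not lower orders at $y$, and that it raises them if $\phi_j=0$.}

Let $z$ be the pull-back of a local equation at $y$ for $X_j$ on the original regular surface.
It restricts to a local parameter on $X_i$, and its divisor near $y$ is $mX_j$ for some $m\geq1$.
Since $y$ is the only point above $f(y)$, the map $\phi$ preserves the stalk $\mathcal{L}_y$.
So for $s\in\mathcal{L}_y$ and $n\geq0$ the section
\[
s'=z^{-n}\phi(z^ns)
\]
has no pole near $y$, except possibly along $X_j$.
But $z^n\Lambda_j=t^{mn}\Lambda_j$ and $\phi$ commutes with $t$.
Therefore $s'\in\Lambda_j$, and $s'\in t\Lambda_j$ if $\phi_j=0$.
It follows that $s'$ is regular at $y$, and that it vanishes at $y$ if $\phi_j=0$.
Restricting $\phi(z^ns)=z^ns'$ to $X_i$ proves the claim for sections of order $n\geq0$.
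Multiplication by powers of $x$ gives it for all orders.

\underline{The contradiction.}

Let $i$ be the smallest index with $\phi_i\neq0$.
Either $i=1$ or $\phi_{i-1}=0$, so $\phi_i$ raises orders at $p_i$.
It does not lower orders at $q_i$.
Lemma \ref{lemmaelliptic} now gives $\phi_i=0$, which is absurd.
\end{proof}

Let $L$ have type $\vec e$ and fix an isomorphism $f_*L\cong\bigoplus_i\OO(e_i)$.
By duality $f_*(K-L)\cong\bigoplus_j\OO(-e_j-2)$.
By the projection formula, for every $n\in\mathbb{Z}$ the Petri map $\mu_{L+nM}$ is the composition
\begin{equation}\label{eqfactor}
\bigoplus_{i,j}S_{e_i+n}\otimes S_{-e_j-n-2}\longrightarrow\bigoplus_{i,j}S_{e_i-e_j-2}\xrightarrow{\ \nu_L\ }H^0(C,K),
\end{equation}
where the first arrow multiplies binary forms in each summand separately.
Theorem A follows at once.

\begin{theorem}\label{TheoA}
If $C$ is a general $k$-gonal curve and $L\in\Pic(C)$, then $\ker\mu_L$ has dimension $h^0(L-M)\cdot h^0(K-L-M)$.
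\end{theorem}

\begin{proof}
For $a,b\geq0$ the multiplication $S_a\otimes S_b\rightarrow S_{a+b}$ is surjective, so its kernel has dimension $(a+1)(b+1)-(a+b+1)=ab$.
Since $\nu_L$ is injective, \eqref{eqfactor} with $n=0$ gives
\[
\dim\ker\mu_L=\Bigl(\sum_{e_i\geq0}e_i\Bigr)\Bigl(\sum_{e_j\leq-2}(-e_j-2)\Bigr)=h^0(L-M)\cdot h^0(K-L-M).\qedhere
\]
\end{proof}

\begin{remark}
If $k\geq g$ then $\deg(K-2M)<0$ and the product is always zero.
So this section also contains a proof of the Gieseker-Petri theorem.
\end{remark}

\section{The tangent spaces of the splitting degeneracy loci}\label{section4}

From now on $C$ is a general $k$-gonal curve.
We only use that all the maps $\nu_L$ are injective.

\begin{proposition}\label{proptangent}
Let $L\in\Sbar_{\vec e}$ have type $\vec e\,'$.
Call an integer $n$ sharp if $h^0(L+nM)=h^0(\OO(\vec e)(n))$.
Then $T_L(\Sbar_{\vec e})$ has codimension $\sum(e'_i-e'_j-1)$ in $H^1(C,\OO_C)$, where the sum is over the pairs $(i,j)$ such that
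\begin{equation}\label{eqpairs}
e'_i+n\geq0\quad\text{and}\quad e'_j+n\leq-2
\end{equation}
for at least one sharp $n$.
\end{proposition}

\begin{proof}
By Definition \ref{defSigma} and Proposition \ref{propstandard}(1), the tangent space is the annihilator of the sum of the spaces $\im\mu_{L+nM}$ with $n$ sharp.
By \eqref{eqfactor}, $\im\mu_{L+nM}$ is the image under $\nu_L$ of the direct sum of those $S_{e'_i-e'_j-2}$ for which \eqref{eqpairs} holds.
The formula follows because $\nu_L$ is injective.
\end{proof}

As a first consequence we recover a result of \cite{Lar} that is needed in Section \ref{section5}.

\begin{corollary}\label{cordense}
The set $\Sigma_{\vec e}$ is dense in $\Sbar_{\vec e}$.
\end{corollary}

\begin{proof}
At a point of $\Sigma_{\vec e}$ all integers are sharp, so $\dim\Sigma_{\vec e}\leq g-u(\vec e)$.
This holds for every type.
By Proposition \ref{propstandard}(2), the finitely many non-empty $\Sigma_{\vec e\,'}$ with $\vec e\,'<\vec e$ therefore have smaller dimension than any component of $\Sbar_{\vec e}$.
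\end{proof}

\begin{proposition}\label{propsmooth}
Let $L\in\Pic^d(C)$, let $\vec e$ be a splitting type for degree $d$, and let $m\in\mathbb{Z}$.
Write $\OO(\vec e)=A\oplus B$ and $f_*L=A'\oplus B'$, where $A,A'$ collect the summands of degree $\geq m$ and $B,B'$ those of degree $<m$.
Assume that $B$ is balanced and that one of the following holds:
\begin{enumerate}
\item $A$ is balanced and $A'$ has the same rank and degree as $A$;
\item $A'\cong A$.
\end{enumerate}
Then $\Sbar_{\vec e}$ is smooth of dimension $g-u(\vec e)$ at $L$.
\end{proposition}

\begin{proof}
Let $\vec e\,'$ be the type of $L$.
Balanced types are the largest ones, so $L\in\Sbar_{\vec e}$.
By Proposition \ref{propstandard}(2) it suffices to show that the sum in Proposition \ref{proptangent} is at least $u(\vec e)$.
The bundles $A^\vee\otimes B$ and $A'^\vee\otimes B'$ have the same rank and degree and no sections, so they have the same $h^1$.
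As $B$ is balanced, this gives
\begin{equation}\label{equ}
u(\vec e)=h^1(A^\vee\otimes A)+\sum_{e'_i\geq m>e'_j}(e'_i-e'_j-1).
\end{equation}

The integers $n=-m$ and $n=-m-1$ are sharp, since for them both $h^0(L+nM)$ and $h^0(\OO(\vec e)(n))$ equal $\chi(A(n))$.
Consider a pair $(i,j)$ giving a non-zero term of the sum in \eqref{equ}.
If $e'_j\leq m-2$, it satisfies \eqref{eqpairs} with $n=-m$.
Otherwise $e'_j=m-1$ and $e'_i\geq m+1$, and it satisfies \eqref{eqpairs} with $n=-m-1$.
This settles case (1), where $h^1(A^\vee\otimes A)=0$.

In case (2) every $n\leq-m$ is sharp.
So the pairs with $e'_i-2\geq e'_j\geq m$ are counted too, using $n=-e'_i$.
They contribute the remaining term $h^1(A^\vee\otimes A)$.
\end{proof}

Case (2) is the general smoothness statement \cite[Corollary 2]{Cop}, where the set of such $L$ is denoted by $\overset{\circ}{\Sigma}_{\vec e[m]}(C,f)$.
Case (1) gives Theorem C.

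\begin{theorem}\label{TheoC}
The scheme $\Sbar_{\vec w(l)}$ is smooth of dimension $g-u(\vec w(l))$ along $U^r_{d,l}$, and in particular along $V^r_{d,l}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{propsmooth}(1) with $\vec e=\vec w(l)$ and $m=0$.
\end{proof}

\section{The singular points of the schemes $W^r_d(C)$}\label{section5}

Throughout this section $r\geq0$ and $r>d-g$.
The change of splitting type in the next lemma is the one used in \cite[Lemma 2.2]{Lar} and \cite[Proposition 10]{Cop}.

\begin{lemma}\label{lemmamove}
Let $L\in U^r_{d,l}$ with $l>0$ and assume that $-1$ occurs in the type of $L$.
Then $L$ is in the closure of the set of $L'\in U^r_{d,l-1}$ with $h^0(K-L'-M)=h^0(K-L-M)$.
\end{lemma}

\begin{proof}
Since $l>0$, the type of $L$ has an entry $a\geq1$.
Replacing the two entries $-1,a$ by $0,a-1$ gives a larger type $\vec e$.
By Corollary \ref{cordense}, $L$ is in the closure of $\Sigma_{\vec e}$.
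We have $h^0(\OO(\vec e))=r+1$ and $h^0(\OO(\vec e)(-1))=l-1$, and the entries $\leq-2$ have not changed.
So every $L'\in\Sigma_{\vec e}$ belongs to the set in the statement.
\end{proof}

\begin{proposition}\label{propW}
Let $L\in W^r_d(C)\setminus W^{r+1}_d(C)$.
The scheme $W^r_d(C)$ is singular at $L$ if and only if $h^0(L-M)\cdot h^0(K-L-M)\neq0$ and $-1$ occurs in the type of $L$.
\end{proposition}

\begin{proof}
Put $l=h^0(L-M)$ and $l'=h^0(K-L-M)$, so that $L\in U^r_{d,l}$.
By \eqref{eqrho} and Theorem \ref{TheoA} the tangent space to $W^r_d(C)$ at $L$ has dimension $\rho^r_d(g)+ll'$, and $L$ is a smooth point if $ll'=0$.

Suppose $-1$ does not occur in the type $\vec e\,'$ of $L$.
By \eqref{eqfactor}, and by \eqref{equ} with $m=0$,
\[
\dim\im\mu_L=\sum_{e'_i\geq0>e'_j}(e'_i-e'_j-1)=u(\vec w(l)).
\]
So the tangent space has dimension $g-u(\vec w(l))=\dim_L\Sbar_{\vec w(l)}$.
Since $\Sbar_{\vec w(l)}\subset W^r_d(C)$, the point $L$ is smooth.

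Finally suppose that $ll'\neq0$ and $-1$ occurs.
By Lemma \ref{lemmamove}, every neighbourhood of $L$ in $W^r_d(C)$ contains points whose tangent space has the smaller dimension $\rho^r_d(g)+(l-1)l'$.
So $L$ is singular.
\end{proof}

We can now prove Theorem B, together with a numerical criterion.

\begin{theorem}\label{TheoB}
Assume that $\Sbar_{\vec w(l)}$ is a union of irreducible components of $W^r_d(C)$ and let $L\in U^r_{d,l}$.
The following are equivalent.
\begin{enumerate}
\item $L$ is a singular point of the scheme $W^r_d(C)$.
\item At least two irreducible components of $W^r_d(C)$ pass through $L$.
\item $l>0$ and $h^0(L+M)>2r+2-l$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number of entries $-1$ in the type of $L$ is
\[
h^0(L+M)-2h^0(L)+h^0(L-M)=h^0(L+M)-(2r+2-l).
\]
So (1) implies (3) by Proposition \ref{propW}.

Assume (3).
By Lemma \ref{lemmamove}, $L$ is in the closure of $U^r_{d,l-1}\subset W^r_d(C)$.
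The set $U^r_{d,l-1}$ is disjoint from $\Sbar_{\vec w(l)}$, because every $L'\in\Sbar_{\vec w(l)}$ has $h^0(L'-M)\geq l$.
Hence $L$ lies on a component of $W^r_d(C)$ that is not contained in $\Sbar_{\vec w(l)}$.
By assumption it also lies on one that is, which gives (2).

A scheme is singular where two of its components meet, so (2) implies (1).
\end{proof}

\begin{remark}
In \cite[Theorem 3]{Cop} condition (3) is stated without $l>0$.
This requirement is needed: for $l=0$ the scheme $W^r_d(C)$ is smooth at $L$ by Theorem A, whatever the value of $h^0(L+M)$.
\end{remark}

\begin{example}
Take $k=4$ and $g\geq15$, and consider $W^3_{g-1}(C)$ with $l=2$.
Then $\vec w(2)=(-3,-3,1,1)$ and $\Sbar_{\vec w(2)}$ has dimension $g-12$.
The types below have $u\leq15$, so they occur by \cite[Theorem 1.2]{Lar}.

A line bundle of type $(-3,-3,0,2)$ lies in $U^3_{g-1,2}$ but not in $V^3_{g-1,2}$.
Both $\Sbar_{\vec w(2)}$ and $W^3_{g-1}(C)$ are smooth there.

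At a line bundle of type $(-5,-1,1,1)$ the scheme $\Sbar_{\vec w(2)}$ is again smooth.
The Petri map has a kernel of dimension $2\cdot3=6$, so the tangent space to $W^3_{g-1}(C)$ has dimension $g-10$.
A second component, of dimension $g-13$, passes through this point.
Its general element has type $\vec w(1)=(-5,0,0,1)$.
\end{example}

\end{document}
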